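\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{cor}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{claim}[Th]{Claim}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{rmk}[Th]{Remark}

\title[Heavy tailed band matrices: a short proof]
{A short proof of the localization transition for heavy tailed band matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benaych-Georges and P\'ech\'e showed that the top of the spectrum of a
Hermitian matrix with $N^\mu$ independent entries per row, of tail index
$\alpha$, undergoes a transition at $\alpha=2(1+\mu^{-1})$. We give a short
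self-contained proof on both sides of the threshold. One identity between
conditional expectations yields both the sharp norm bound and the semicircle
law, with no enumeration of walks and no comparison with Gaussian matrices.
Delocalization is obtained on all sets of size $N^c$ with $c<\mu$. We also
correct the original statement for matrices with nearly empty rows.

\medskip\noindent\textsc{R\'esum\'e.}
Nous donnons une preuve courte de la transition de phase de Benaych-Georges et
P\'ech\'e pour les matrices bande \`a queues lourdes. Une m\^eme identit\'e
entre esp\'erances conditionnelles fournit la majoration de la norme et la loi
du demi-cercle.
\end{abstract}

\maketitle

\section*{Introduction}

For a Wigner matrix with light tailed entries, the largest eigenvalues stick to
the edge of the semicircle law \cite{FK} and the eigenvectors are spread out
\cite{ESY}. Heavy tails change this picture. When the tail of the entries decays
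like $x^{-\alpha}$ with $\alpha$ small, each of the largest eigenvalues is
produced by a single entry. This is due to Soshnikov \cite{So} for $\alpha<2$
and to Auffinger, Ben Arous and P\'ech\'e \cite{ABP} for $\alpha<4$.

Benaych-Georges and P\'ech\'e \cite{BP1} found the threshold for matrices with
only $N^\mu$ non zero entries per row. The largest entry, of size about
$N^{(1+\mu)/\alpha}$, competes with the edge $2N^{\mu/2}$ of the semicircle law.
If $\alpha<2(1+\mu^{-1})$, the largest eigenvalues are Poissonian and each of
their eigenvectors sits on two coordinates. If $\alpha>2(1+\mu^{-1})$, they
converge to the edge and the eigenvectors are delocalized. Our purpose is to
give a simple proof of this result.

The main difficulty is to bound the norm of the matrix, with the sharp constant
$2$, once its large entries have been removed. Three methods are closest to ours.

\noindent -- One can enumerate closed walks of growing length. This is done in
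\cite{BP1} after Sinai and Soshnikov, in \cite{BP2} after F\"uredi and Koml\'os,
and in \cite{AT} after Yin, Bai and Krishnaiah.

\noindent -- Bandeira and van Handel \cite{BvH} compare closed walks, shape by
shape, with those of a Gaussian Wigner matrix, whose norm is then bounded by
Slepian's lemma and Gaussian concentration. Truncated entries, whose supremum is
much larger than their standard deviation, require a further argument
(\cite[Cor.~3.12]{BvH}, \cite[Th.~4.8]{LvHY}).

\noindent -- Bandeira, Kunisky, Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}
let a Gaussian matrix act on random vectors of low polynomial degree, and split
this action into creation and annihilation operators (see their paper for
related work of Heidary and of Basu, Kothari and Midha). This uses Hermite
polynomials and their commutation relation. Other laws are reached through a
separate comparison with the Gaussian case.

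We borrow from \cite{BKNPW} the action on vectors of low degree and the idea of
splitting it, but we split it differently. Let $\E_i$ integrate out the $i$th row
and column of a Hermitian matrix $[x_{ij}]$ with independent centered entries.
Then, as operators on random variables,
\begin{equation}\label{key}
x_{ij}=x_{ij}\E_i+\E_jx_{ij}+(1-\E_j)\,x_{ij}\,(1-\E_i).
\end{equation}
The first two terms give the constant $2$, by a variance computation. The third
is small by the Cauchy--Schwarz inequality. This works for any bounded centered
entries, so it applies to the truncated matrix as it stands: no Gaussian
comparison and no concentration of row sums is needed. The same identity also
gives the semicircle law, and hence the matching lower bound on the largest
eigenvalues. The projections $\E_i$ are familiar from local laws \cite{BK}, but
we have not seen this use of them elsewhere.

The rest of the proof adapts known ideas. The isolation of the large entries
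comes from \cite{So,ABP,BP1}. The reduction of delocalization to small
submatrices comes from \cite{BP1}, and the use of nets for it from \cite{BP2},
which treats sub-Gaussian entries. No result on random matrices is assumed.

Section \ref{results} contains the statements and compares them with those of
\cite{BP1}, one of which needs a correction (Remark \ref{correction}). Section
\ref{prelim} draws the consequences of \eqref{key}. Sections \ref{proofsub} and
\ref{proofsuper} treat the two regimes. The appendix states the textbook facts
that we use.

\medskip\noindent{\bf Notation.} We write $\|\cdot\|$ for the Euclidean norm and
for the operator norm, and $e_1,\dots,e_N$ for the canonical basis of $\C^N$. An
event holds \emph{with high probability} (w.h.p.) if its probability tends to one
as $N\to\infty$.

\section{The results}\label{results}

Fix $\alpha>0$ and $\mu\in(0,1]$. Let $A=[a_{ij}]$ be an $N\times N$ real
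symmetric or complex Hermitian random matrix. Call $(i,j)$ \emph{active} if
$a_{ij}$ is not almost surely zero, and let $d_i$ be the number of active
positions in row $i$. We make the following assumptions, which cover the model of
\cite{BP1}.

\begin{itemize}
\item[i)] There is $d=d(N)\sim N^\mu$ such that $d_i\le d$ for all $i$, with
equality for all but $o(N)$ rows.
\item[ii)] The active entries $a_{ij}$, $i\le j$, are independent. Their moduli
have the law of a fixed variable $\xi$ with
$G(x):=\p(\xi\ge x)=\ell(x)x^{-\alpha}$, where $\ell$ is slowly varying.
\item[iii)] If $\alpha\ge1+\mu^{-1}$, then $a_{ij}$ and $-a_{ij}$ have the same
law. If $\alpha>2(1+\mu^{-1})$, then $\E\xi^2=1$.
\end{itemize}

Let $n\sim Nd/2$ be the number of active positions with $i\le j$, and set
$$b_N:=\inf\{x\ge0:\ G(x)\le1/n\}.$$
List the corresponding entries as $a_{i_kj_k}=m_ke^{2\mathrm{i}\theta_k}$, with
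$i_k\le j_k$ and $m_1\ge\dots\ge m_n\ge0$. Let $\lambda_1\ge\dots\ge\lambda_N$ be
the eigenvalues of $A$. Let $v_1,\dots,v_N$ be corresponding orthonormal
eigenvectors, with phases such that $e^{-\mathrm{i}\theta_k}v_k(i_k)\ge0$.

\begin{Th}[Subcritical case]\label{sub}
Assume $\alpha<2(1+\mu^{-1})$. For every fixed $k$, in probability,
$$\frac{\lambda_k}{m_k}\longrightarrow1\quad\text{and}\quad
\|v_k-u_k\|\longrightarrow0,\qquad\text{where }
u_k:=\frac{e^{\mathrm{i}\theta_k}e_{i_k}+e^{-\mathrm{i}\theta_k}e_{j_k}}{\sqrt2}.$$
Moreover, on $(0,\infty)$, the point process
$\sum_{k\le N:\,m_k>0}\delta_{\lambda_k/b_N}$ converges in law to the Poisson
process of intensity $\alpha x^{-\alpha-1}\mathrm{d}x$.
\end{Th}

The second theorem uses a notion from \cite{ESY}.

\begin{Def}
A unit vector $v$ is \emph{$(L,\eta)$-localized} if
$\sum_{j\notin S}|v(j)|^2\le\eta$ for some set $S$ of $L$ indices.
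\end{Def}

\begin{Th}[Supercritical case]\label{super}
Assume $\alpha>2(1+\mu^{-1})$.

{\rm a)} For every fixed $k$, $\lambda_k/N^{\mu/2}\to2$ in probability.

{\rm b)} Fix $0\le c<\mu$, $0<\eta_0<1/2$ and
\begin{equation}\label{delta}
0<\delta<\min\Big\{\frac\mu2-\frac{1+\mu}\alpha,\ \frac{\mu-c}4\Big\},
\end{equation}
and let $L=\lfloor N^c\rfloor$. Call a pair
$(k,\eta)\in\{1,\dots,N\}\times(0,\eta_0)$ \emph{bad} if
$$|\lambda_k|>\sqrt{2\eta}\,\|A\|\quad\text{and}\quad
v_k\text{ is $(L,\eta)$-localized.}$$
Then w.h.p.\ every bad pair satisfies both
\begin{equation}\label{bad}
\eta<N^{-\delta}\qquad\text{and}\qquad
\sum_j\frac{d_j}{d}\,|v_k(j)|^2\le3N^{-\delta}.
\end{equation}
In particular, if $\min_jd_j/d$ is bounded away from zero, as it is for band and
cyclic band matrices, then w.h.p.\ there is no bad pair at all.
\end{Th}

\begin{rmk}
In \cite{BP1} the range of exponents is $c<\frac25\mu\frac{\alpha-2}{\alpha-1}$
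for arbitrary sets $S$, and $c<\mu$ for cyclic intervals. Part b) covers both.
Block diagonal matrices with blocks of size $d$ show that one cannot take $c>\mu$.
\end{rmk}

\begin{rmk}\label{correction}
The statement in \cite{BP1} is that w.h.p.\ there is no bad pair, with no lower
bound on either $\eta$ or the $d_j$. In that generality it is false. Take the
direct sum of the $1\times1$ matrix $[a_{11}]$ and a cyclic band matrix, with
entries having a density. Almost surely $a_{11}$ is a simple non zero eigenvalue.
Its eigenvector $e_1$ is $(L,\eta)$-localized on an interval for every $\eta>0$,
so a small enough $\eta$ gives a bad pair.

The argument of \cite{BP1} needs $\sqrt\eta\,\|A\|$ to dominate the norms of the
$L\times L$ principal submatrices, so it covers the values of $\eta$ above a
small negative power of $N$. This is the first half of \eqref{bad}. The second
half handles all smaller $\eta$. It shows that eigenvectors carried by nearly
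empty rows, as in the example, are the only possible exceptions.
\end{rmk}

\section{A preliminary result: matrices with bounded entries}\label{prelim}

Let $X=[x_{ij}]$ be any $N\times N$ Hermitian matrix whose entries $x_{ij}$,
$i\le j$, are independent, centered and bounded in modulus by a constant
$K=K(N)$. Set
$$\sigma_{ij}^2:=\E|x_{ij}|^2,\qquad\sigma_j^2:=\sum_i\sigma_{ij}^2,\qquad
\sigma:=\max_j\sigma_j.$$

\begin{Th}\label{bounded}
{\rm a)} For every integer $p\ge1$, $\ \E\Tr X^{2p}\le N(2\sigma+2pK)^{2p}$.

{\rm b)} If $\sigma\le1$, $K\to0$ and $\frac1N\sum_j\sigma_j^2\to1$, then the
empirical spectral measure of $X$ converges weakly, in probability, to the
semicircle law on $[-2,2]$.
\end{Th}

The interest of this theorem lies in its proof. Bounds like a), with $\sqrt p$ in
place of $p$, are in \cite{BvH,LvHY}, and b) goes back to \cite{BMP} for band
matrices. We shall use a) in the following form.

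\begin{cor}\label{slice}
Let $A$ be as in Section \ref{results}. For deterministic $0\le s<t<\infty$,
which may depend on $N$, put $A_{s,t}:=[a_{ij}\one_{s<|a_{ij}|\le t}]$. Then
w.h.p.
$$\|A_{s,t}-\E A_{s,t}\|\le(2+o(1))
\Big(\sqrt{d\,\E[\xi^2\one_{s<\xi\le t}]}+2t\log^2N\Big).$$
\end{cor}

\begin{proof}
By a) and Markov's inequality, $\|X\|\le N^{1/p}(2\sigma+2pK)$ with probability
at least $1-1/N$. Take $X=A_{s,t}-\E A_{s,t}$, $K=2t$ and
$p=\lceil\log^2N\rceil$.
\end{proof}

We work in the space of square integrable functions of $X$, with norm
$\|\varphi\|_2=(\E|\varphi|^2)^{1/2}$. Let $\E_i$ be integration with respect to
the entries of the $i$th row and column, and let $D_i:=1-\E_i$. By Fubini's
theorem, these operators are commuting orthogonal projections.

We say that $\varphi$ has \emph{degree $\le p$} if it is a polynomial of degree at
most $p$ in the $x_{ij}$, $1\le i,j\le N$. The $\E_i$ preserve this property. A
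random vector or matrix has degree $\le p$ if all its entries do. The next lemma
is a version, indexed by rows, of the Hoeffding--Efron--Stein decomposition
\cite{ES}.

\begin{lem}\label{degree}
If $\varphi$ has degree $\le p$ and $w_1,\dots,w_N\in[0,1]$, then
$\|\sum_iw_iD_i\varphi\|_2\le2p\|\varphi\|_2$. In particular,
$$\sum_i\|D_i\varphi\|_2^2=\E\Big[\bar\varphi\sum_iD_i\varphi\Big]
\le2p\|\varphi\|_2^2.$$
\end{lem}

\begin{proof}
The functions $\varphi_S:=\prod_{i\in S}D_i\prod_{i\notin S}\E_i\,\varphi$, for
$S\subset\{1,\dots,N\}$, are orthogonal and sum to $\varphi$. The operator
$\sum_iw_iD_i$ multiplies $\varphi_S$ by $\sum_{i\in S}w_i\le|S|$. A monomial of
degree $\le p$ involves at most $2p$ indices, and $D_i$ kills it for every other
index $i$. Hence $\varphi_S=0$ when $|S|>2p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
a) We have $\E_j(x_{ij}\E_i\varphi)=0$, because $\E_i\varphi$ does not depend on
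the centered variable $x_{ij}$, which $\E_j$ integrates out. Expanding
$(1-\E_j)x_{ij}(1-\E_i)$ thus gives \eqref{key}. So on random vectors $f$, with
norm $\|f\|_2=(\E\|f\|^2)^{1/2}$, multiplication by $X$ decomposes as
$$X=C+C^*+R,\qquad(Cf)_i:=\sum_jx_{ij}\E_if_j,\qquad
(Rf)_i:=\sum_jD_j(x_{ij}D_if_j),$$
where $(C^*f)_i=\sum_j\E_j(x_{ij}f_j)$ is the adjoint of $C$.

The entries of row $i$ are independent and centered, and the $\E_if_j$ do not
depend on them. Therefore
\begin{equation}\label{C}
\|(Cf)_i\|_2^2=\sum_j\sigma_{ij}^2\|\E_if_j\|_2^2
\le\sum_j\sigma_{ij}^2\|f_j\|_2^2 .
\end{equation}
Summing over $i$ shows that $C$, and hence $C^*$, has norm at most $\sigma$.

Now let $f$ have degree $\le p-1$, so that $g:=Rf$ has degree $\le p$. By the
Cauchy--Schwarz inequality and Lemma \ref{degree},
\begin{align*}
\|g\|_2^2=\sum_{i,j}\E\big[\overline{D_jg_i}\;x_{ij}\,D_if_j\big]
&\le K\Big(\sum_{i,j}\|D_jg_i\|_2^2\Big)^{1/2}
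\Big(\sum_{i,j}\|D_if_j\|_2^2\Big)^{1/2}\\
&\le2pK\|g\|_2\|f\|_2 .
\end{align*}
Thus, for $f$ of degree $\le p-1$,
\begin{equation}\label{step}
\|Rf\|_2\le2pK\|f\|_2\qquad\text{and}\qquad\|Xf\|_2\le(2\sigma+2pK)\|f\|_2 .
\end{equation}
Applying this to $e_i,Xe_i,\dots,X^{p-1}e_i$ gives
$\E\|X^pe_i\|^2\le(2\sigma+2pK)^{2p}$. Summing over $i$ proves a).

\medskip
b) We derive the recursion of the Chebyshev polynomials, as is done with
non-backtracking walks in \cite{Sod}. Let $C,C^*,R$ act on random matrices column
by column, and write $F\approx F'$ when $\frac1N\E\Tr(F-F')^*(F-F')\to0$. Put
$U_0:=I$ and $U_{r+1}:=CU_r$. Then $U_1=X$ and $U_r$ has degree $\le r$. By
\eqref{C} and induction, every row of $U_r$ has $\|\cdot\|_2$-norm at most $1$.

The independence used in \eqref{C} also gives
$(C^*Cf)_j=\sum_i\sigma_{ij}^2\E_if_j$, that is,
$$(f-C^*Cf)_j=(1-\sigma_j^2)f_j+\sum_i\sigma_{ij}^2D_if_j .$$
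By Lemma \ref{degree}, row $j$ of $U_r-C^*U_{r+1}$ therefore has norm at most
$1-\sigma_j^2+2rK^2$. The assumptions imply $C^*U_{r+1}\approx U_r$ for each fixed
$r\ge0$. Also $RU_r\approx0$ by \eqref{step}. Hence
$$XU_r\approx U_{r+1}+U_{r-1}\qquad(r\ge1).$$
Let $P_0=1$, $P_1=x$, $P_{r+1}=xP_r-P_{r-1}$ be the orthogonal polynomials of the
semicircle law. By \eqref{step}, multiplication by $X$ preserves the relation
$\approx$ between matrices of bounded degree. So $P_r(X)\approx U_r$ by induction.

It remains to compute $\Tr U_r$. Applied to a product of independent entries,
$\E_i$ gives $0$ if the index $i$ occurs, and changes nothing otherwise. By
induction, for $r\ge1$, $(U_r)_{i_ri_0}$ is the sum of the products
$x_{i_ri_{r-1}}\cdots x_{i_1i_0}$ in which each of $i_2,\dots,i_r$ differs from
all earlier indices. Thus $\Tr U_r=0$ for $r\ge2$, while $|\Tr U_1|\le NK$. Since
$|\frac1N\Tr F|^2\le\frac1N\Tr F^*F$, we obtain $\frac1N\Tr P_r(X)\to0$ in
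probability for every $r\ge1$. So the moments of the empirical measure converge in
probability to those of the semicircle law, which they determine.
\end{proof}

\section{Proof of Theorem \ref{sub}}\label{proofsub}

Write $b=b_N$. By Section \ref{extremes}, $b=N^{(1+\mu)/\alpha+o(1)}$. We use one
cut-off for all values of $\alpha$:
$$t:=b/\log^3N,\qquad A=A_{0,t}+B.$$

\subsection{The small entries}
Let $q\in\{1,2\}$ satisfy $\alpha<q(1+\mu^{-1})$. Choose $r$ with
$\frac{\alpha\mu}{1+\mu}<r<\min\{q,\alpha\}$. Then $\E\xi^r<\infty$ and
$d=o(b^r)$, so
$$d\,\E[\xi^q\one_{\xi\le t}]\le d\,b^{q-r}\,\E\xi^r=o(b^q).$$
The case $q=2$ and Corollary \ref{slice} give $\|A_{0,t}-\E A_{0,t}\|=o(b)$
w.h.p. If $\alpha\ge1+\mu^{-1}$, then $\E A_{0,t}=0$ by symmetry. Otherwise the
case $q=1$ applies and shows that the absolute row sums of $\E A_{0,t}$, and hence
its norm, are $o(b)$. In both cases,
\begin{equation}\label{small}
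\|A_{0,t}\|=o(b)\quad\text{w.h.p.}
\end{equation}

\subsection{The large entries}
We have $G(t)=N^{-1-\mu+o(1)}$. The probability that $B$ has a non zero diagonal
entry, or two non zero entries in one row, is therefore at most
$$NG(t)+Nd^2G(t)^2=N^{-\mu+o(1)}+N^{-1+o(1)}\longrightarrow0.$$
So w.h.p., up to a permutation of the basis, $B$ is the direct sum of a zero
matrix and of $2\times2$ blocks with zero diagonal. Its positive eigenvalues are
then the $m_k$ that exceed $t$, with eigenvectors $u_k$. By Weyl's inequality and
\eqref{small}, w.h.p.
\begin{equation}\label{close}
\max_{k\le N}\big|\max(\lambda_k,0)-m_k\big|\le\|A_{0,t}\|+t=o(b).
\end{equation}

By Section \ref{extremes}, $m_k/b$ has a positive limit in law, so
$\lambda_k/m_k\to1$ in probability. Next let $\phi$ be continuous with compact
support in $[\tau,\infty)$, where $\tau>0$. By \eqref{close}, w.h.p.\ only the
indices with $m_k>\tau b/2$ contribute to $\sum_k\phi(\lambda_k/b)$ or to
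$\sum_k\phi(m_k/b)$. The number of these indices is tight, so the difference of
the two sums tends to $0$ in probability. The Poisson limit thus passes from the
entries to the eigenvalues.

Finally, fix $k$ and let $\Delta:=\min_{l\ne k}|\lambda_l-m_k|$. The points of the
limiting process are distinct, so \eqref{small} and \eqref{close} give
$\|A_{0,t}\|/\Delta\to0$ in probability. W.h.p.\ $m_k>t$ and
$(A-m_k)u_k=A_{0,t}u_k$. Expanding $u_k$ in the basis $(v_l)$, we get
$$1-|\langle v_k,u_k\rangle|^2=\sum_{l\ne k}|\langle v_l,u_k\rangle|^2
\le\frac{\|A_{0,t}\|^2}{\Delta^2}.$$
Hence $\|v_k-\omega u_k\|\to0$ in probability for some random $\omega$ of modulus
one. The convention $e^{-\mathrm{i}\theta_k}v_k(i_k)\ge0$ forces $\omega\to1$.
\qed

\section{Proof of Theorem \ref{super}}\label{proofsuper}

Take $c$ and $\delta$ as in \eqref{delta}; for part a), any such choice will do.
Set
$$\eps:=N^{-\delta},\qquad s:=1/\eps,\qquad t:=\eps\sqrt d,\qquad
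H:=A/\sqrt d,\qquad X:=A_{0,s}/\sqrt d.$$
All truncations of $A$ are centered, by symmetry. In particular $X$ fits Section
\ref{prelim}, with
\begin{equation}\label{param}
K=\frac1{\eps\sqrt d},\qquad
\sigma_j^2=\frac{d_j}d\,\E[\xi^2\one_{\xi\le s}]\le1,\qquad
\E[\xi^2\one_{\xi\le s}]\longrightarrow1 .
\end{equation}
Since $4\delta<\mu-c$, we have $s<t$ for large $N$, $K\to0$, and
\begin{equation}\label{room}
L\log N=o(\eps^2/K^2).
\end{equation}

\subsection{Eigenvalues}
By \eqref{delta}, $nG(t)=N^{1+\mu-\alpha(\mu/2-\delta)+o(1)}\to0$, so $A=A_{0,t}$
w.h.p. As $\alpha>4$, we also have
$\E[\xi^2\one_{\xi>s}]\le\eps^2\,\E\xi^4=O(\eps^2)$. Corollary \ref{slice},
applied to $A_{0,t}$ and to $A_{s,t}$, gives w.h.p.
\begin{equation}\label{norms}
\|H\|\le2+o(1)\qquad\text{and}\qquad\|H-X\|\le5\eps\log^2N.
\end{equation}
By i) and \eqref{param}, Theorem \ref{bounded} b) applies to $X$. So for each
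$\tau>0$, w.h.p.\ at least $k$ eigenvalues of $X$ exceed $2-\tau$. Together with
\eqref{norms} and Weyl's inequality, this proves part a).

\subsection{Eigenvectors}

\begin{claim}\label{sparse}
W.h.p., every $u\in\C^N$ with $\|u\|\le1$ and at most $L$ non zero coordinates
satisfies
$$|\langle u,Xu\rangle|\le2\eps\qquad\text{and}\qquad
\|Xu\|^2\ge\sum_j\sigma_j^2|u(j)|^2-2\eps .$$
\end{claim}

The second inequality is needed only for the very small values of $\eta$ discussed
in Remark \ref{correction}. We first deduce part b) from the claim.

Work on the event where the claim and \eqref{norms} hold and $1\le\|H\|\le3$. Let
$(k,\eta)$ be a bad pair and $\lambda:=\lambda_k/\sqrt d$. Write $v_k=u+w$, where
$u$ is the restriction of $v_k$ to $L$ coordinates and $\|w\|^2\le\eta$. Then
$\|u\|^2\ge1-\eta_0$ and
$\lambda\|u\|^2=\langle u,Hu\rangle+\langle u,Hw\rangle$. The claim and
\eqref{norms} bound the first term, so
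$$\sqrt{2\eta}\,\|H\|<|\lambda|\le O(\eps\log^2N)
+\sqrt{\frac\eta{1-\eta_0}}\;\|H\|.$$
Since $1/(1-\eta_0)<2$, both $\sqrt\eta$ and $|\lambda|$ are $O(\eps\log^2N)$,
with constants depending only on $\eta_0$. In particular $\eta<\eps$ for large
$N$. Moreover $Xu=\lambda v_k-Hw-(H-X)u$ has norm $O(\eps\log^2N)$. The second
inequality of the claim now gives
$$\sum_j\sigma_j^2|v_k(j)|^2\le\|Xu\|^2+2\eps+\eta=(2+o(1))\eps .$$
In view of \eqref{param}, this proves \eqref{bad}.\qed

\begin{proof}[Proof of the claim]
We use a net, as in \cite{BP2} and in the usual proof of the restricted isometry
property \cite{BDDW}. First fix $u$ with $\|u\|\le1$, supported in a set $S$ of
size $L$.

The variable $\langle u,Xu\rangle$ is a sum of independent centered real terms,
indexed by $i\le j$ and bounded by $2K|u(i)u(j)|$. By \eqref{hoeffding},
$$\p(|\langle u,Xu\rangle|>\eps)\le2e^{-\eps^2/(8K^2)}.$$

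Let $Z_i:=|(Xu)_i|^2$. We have $\E Z_i\le K^2$ and
$\sum_i\E Z_i=\sum_j\sigma_j^2|u(j)|^2\le1$. Expanding the fourth moment of
$\sum_jx_{ij}u(j)$ gives $\E Z_i^2\le K^2\E Z_i+3(\E Z_i)^2\le4K^2\E Z_i$. The
$Z_i$ with $i\notin S$ are independent, and \eqref{lower} applied to them yields
$$\p\Big(\|Xu\|^2<\sum_j\sigma_j^2|u(j)|^2-LK^2-\eps\Big)\le e^{-\eps^2/(8K^2)}.$$
Here $LK^2=o(\eps)$ by \eqref{room}.

For each $S$, take an $N^{-3}$-net of the unit ball of $\C^S$. These nets have at
most $N^L(3N^3)^{2L}=e^{O(L\log N)}$ points in total. By \eqref{room}, w.h.p.\
neither of the two events above occurs at any of these points. Since
$\|X\|\le NK\le N$, moving $u$ by $N^{-3}$ changes each quadratic form in the
claim by $O(1/N)=o(\eps)$. The claim follows.
\end{proof}

\section{Appendix}

\subsection{Largest terms of a heavy tailed sample}\label{extremes}
Let $G(x)=\p(\xi\ge x)$ be regularly varying with index $-\alpha$. Then
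$G(x)=x^{-\alpha+o(1)}$ as $x\to\infty$. Hence $\E\xi^r<\infty$ for
$0<r<\alpha$, and $b:=\inf\{x\ge0:G(x)\le1/n\}=n^{1/\alpha+o(1)}$.

Let $m_1\ge\dots\ge m_n$ be the ordered values of $n$ independent copies of $\xi$.
As $n\to\infty$, $\sum_k\delta_{m_k/b}$ converges in law, for the vague topology
on $(0,\infty]$, to the Poisson process of intensity
$\alpha x^{-\alpha-1}\mathrm{d}x$ \cite[Prop.~3.21]{Re}. In particular, for fixed
$k$, $(m_1,\dots,m_k)/b$ converges in law to the $k$ largest points of that
process, which are almost surely finite, positive and distinct.

\subsection{Sums of independent variables}
Let $\eps>0$. If the $Y_i$ are independent, real and centered, with
$|Y_i|\le c_i$, then Hoeffding's inequality \cite{Ho} reads
\begin{equation}\label{hoeffding}
\p\Big(\Big|\sum_iY_i\Big|>\eps\Big)
\le2\exp\Big(-\frac{\eps^2}{2\sum_ic_i^2}\Big).
\end{equation}
If the $Z_i\ge0$ are independent and square integrable, then \cite{Ma}
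\begin{equation}\label{lower}
\p\Big(\sum_i(Z_i-\E Z_i)<-\eps\Big)
\le\exp\Big(-\frac{\eps^2}{2\sum_i\E Z_i^2}\Big).
\end{equation}
Indeed, $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives
$\E e^{-\theta(Z_i-\E Z_i)}\le e^{\theta^2\E Z_i^2/2}$ for $\theta\ge0$, and one
applies Markov's inequality with $\theta=\eps/\sum_i\E Z_i^2$.

\subsection{Two deterministic facts}
Weyl's inequality states that the $k$th largest eigenvalues of two Hermitian
matrices $M,M'$ differ by at most $\|M-M'\|$. For $0<\tau\le1$, a comparison of
volumes shows that the unit ball of $\C^L$ contains a $\tau$-net with at most
$(3/\tau)^{2L}$ points.

\begin{thebibliography}{99}

\bibitem{ABP} A. Auffinger, G. Ben Arous, S. P\'ech\'e, \emph{Poisson convergence
for the largest eigenvalues of heavy tailed random matrices}. Ann. Inst. Henri
Poincar\'e Probab. Stat. 45 (2009), 589--610.

\bibitem{AT} A. Auffinger, S. Tang, \emph{Extreme eigenvalues of sparse, heavy
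tailed random matrices}. Stochastic Process. Appl. 126 (2016). arXiv:1506.06175.

\bibitem{BKNPW} A. S. Bandeira, D. Kunisky, P. Nizi\'c-Nikolac, L. Pesenti,
R. Wang, \emph{Matrix concentration and equivalent operators on Fock spaces}.
arXiv:2610.01982 (2026).

\bibitem{BvH} A. S. Bandeira, R. van Handel, \emph{Sharp nonasymptotic bounds on
the norm of random matrices with independent entries}. Ann. Probab. 44 (2016),
2479--2506.

\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore, M. Wakin, \emph{A simple
proof of the restricted isometry property for random matrices}. Constr. Approx.
28 (2008), 253--263.

\bibitem{BK} F. Benaych-Georges, A. Knowles, \emph{Lectures on the local
semicircle law for Wigner matrices}. arXiv:1601.04055.

\bibitem{BP1} F. Benaych-Georges, S. P\'ech\'e, \emph{Localization and
delocalization for heavy tailed band matrices}. Ann. Inst. Henri Poincar\'e
Probab. Stat. 50 (2014). arXiv:1210.7677.

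\bibitem{BP2} F. Benaych-Georges, S. P\'ech\'e, \emph{Largest eigenvalues and
eigenvectors of band or sparse random matrices}. Electron. Commun. Probab. 19
(2014). arXiv:1309.4922.

\bibitem{BMP} L. V. Bogachev, S. A. Molchanov, L. A. Pastur, \emph{On the density
of states of random band matrices}. Mat. Zametki 50 (1991), 31--42.

\bibitem{ES} B. Efron, C. Stein, \emph{The jackknife estimate of variance}. Ann.
Statist. 9 (1981), 586--596.

\bibitem{ESY} L. Erd\H{o}s, B. Schlein, H.-T. Yau, \emph{Semicircle law on short
scales and delocalization of eigenvectors for Wigner random matrices}. Ann.
Probab. 37 (2009), 815--852.

\bibitem{FK} Z. F\"uredi, J. Koml\'os, \emph{The eigenvalues of random symmetric
matrices}. Combinatorica 1 (1981), 233--241.

\bibitem{Ho} W. Hoeffding, \emph{Probability inequalities for sums of bounded
random variables}. J. Amer. Statist. Assoc. 58 (1963), 13--30.

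\bibitem{LvHY} R. Lata{\l}a, R. van Handel, P. Youssef, \emph{The dimension-free
structure of nonhomogeneous random matrices}. Invent. Math. 214 (2018),
1031--1080.

\bibitem{Ma} A. Maurer, \emph{A bound on the deviation probability for sums of
non-negative random variables}. J. Inequal. Pure Appl. Math. 4 (2003), Art. 15.

\bibitem{Re} S. I. Resnick, \emph{Extreme Values, Regular Variation and Point
Processes}. Springer, New York, 1987.

\bibitem{Sod} S. Sodin, \emph{Random matrices, non-backtracking walks, and
orthogonal polynomials}. J. Math. Phys. 48 (2007). arXiv:math-ph/0703043.

\bibitem{So} A. Soshnikov, \emph{Poisson statistics for the largest eigenvalues of
Wigner random matrices with heavy tails}. Electron. Commun. Probab. 9 (2004),
82--91.

\end{thebibliography}
\end{document}
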